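\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\St}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\begin{document}

\title[Riemannian Foliations on Homotopy Projective Spaces]{A Short Classification of Riemannian Foliations on Homotopy Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Radeschi--Scoffone--Wiemeler classification of Riemannian foliations on non-spherical homotopy CROSSes, without using the classification on spheres.
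\end{abstract}
\maketitle

\section{Introduction}

Riemannian foliations of spheres are understood thanks to work of Ghys \cite{Ghy84}, Gromoll--Grove \cite{GG88}, Wilking \cite{Wil01} and Lytchak--Wilking \cite{LW16}, among others. The earliest of these results is a rational statement, which leaves every odd leaf dimension open:

\begin{thm}[{\cite{Ghy84}; see \cite[Section 2.1]{LW16}}]\label{thm:ghys}
Let $\Sigma$ be a homotopy sphere with a Riemannian foliation of dimension $k$, where $1<k<\dim\Sigma$. Then the leaves are compact, and the generic leaf is a rational homology sphere.
\end{thm}

The other simply connected compact rank one symmetric spaces (CROSSes) were recently treated by Radeschi, Scoffone and Wiemeler. Here the model example is the \emph{twistor bundle} $T:\CP^{2m+1}\to\HP^m$, which sends a complex line $\C v\subset\mathbb{H}^{m+1}$ to the quaternionic line $\mathbb{H}v=\C v\oplus\C jv$. The purpose of this note is to give a simpler proof of their theorem.

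\begin{mainthm}[\cite{RSW26}]\label{thm:main}
Let $(M,g)$ be a closed Riemannian manifold with the homotopy type of $\CP^n$ or $\HP^n$, $n\geq2$, or of $\OP^2$. Suppose that $M$ carries a Riemannian foliation $\F$ with leaves of dimension $k$, $0<k<\dim M$.
\begin{enumerate}
\item For some $m\geq1$ we have $M\simeq\CP^{2m+1}$, and the leaves are the fibers of a Riemannian submersion $\pi:M\to B$. This is an $\Sph^2$-bundle, isomorphic to the pullback of $T$ under a homotopy equivalence $B\to\HP^m$.
\item If $(M,g)$ is $\CP^{2m+1}$ with the Fubini--Study metric, then $\pi$ is congruent to $T$.
\end{enumerate}
\end{mainthm}

The proof in \cite{RSW26} lifts $\F$ to a homotopy sphere and goes through the list of \cite{LW16}. It then uses Browder's theorem on fiberings of spheres \cite{Bro63}, the homotopy invariance of $p_1$ modulo $24$ for an exceptional case on $\CP^7$, and the Gromoll--Grove classification for part (2). We replace all four results, mainly by two observations.
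\begin{itemize}
\item The tangent bundle of a leaf extends over $M$. Applying one Steenrod operation to its Euler class excludes all $k>2$ at once (Lemma \ref{lem:two}).
\item For the Fubini--Study metric, orthogonality between the points of two generic leaves is a union of disjoint graphs of diffeomorphisms of $\Sph^2$. There is room for at most two such graphs, and this forces the leaves to be projective lines (Lemmas \ref{lem:count} and \ref{lem:lines}).
\end{itemize}
The proof occupies Sections \ref{sec:CP}--\ref{sec:OP}. From the theory of foliations on spheres it uses only Theorem \ref{thm:ghys}, to find the Euler characteristic of one leaf. Section \ref{sec:molino} shows how to obtain this number directly from Molino's structure theorem instead.

The lifts to the Hopf and twistor bundles, and the use of Smale's theorem together with a classifying map, are taken from \cite{RSW26}. Earlier, Escobales classified the Riemannian submersions of $\CP^n$ with complex totally geodesic fibers \cite{Esc78} and the Riemannian foliations of projective spaces by projective spaces \cite{Esc85}. The last step of Section \ref{sec:FS} reproves a case of the former result. Topological obstructions to fibering projective spaces appear in \cite{Sch81,Ucc83}, and Steenrod powers are applied to the leaf space in \cite{LW16}. Lemma \ref{lem:two} is in the spirit of Schwarzenberger's obstructions to extending vector bundles over projective spaces (see \cite{Ima06}).

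\section{$M$ homotopy equivalent to $\CP^n$}\label{sec:CP}

Write $TM=\V\oplus\Hor$, with $\V$ tangent and $\Hor$ normal to the leaves. Since $M$ is simply connected, we can orient both bundles. We have $H^*(M;\Z)=\Z[x]/(x^{n+1})$, where $x$ has degree $d\in\{2,4,8\}$. The first lemma, an instance of Pasternack's vanishing theorem \cite{Pas71}, holds for all three values of $d$.

\begin{lem}\label{lem:euler}
We have $k=dr$ for an integer $r$ with $0<2r<n$.
\end{lem}

\begin{proof}
Since $\chi(M)=n+1$, the product $e(\V)e(\Hor)=e(TM)$ is nonzero. So $k=dr$, and $e(\Hor)$ is a nonzero multiple of $x^{n-r}$. The Levi-Civita connections of the local quotients of $\F$ define a metric connection on $\Hor$. Its Euler form is locally the pullback of a top-degree form on such a quotient, so its square is zero. Hence $2(n-r)>n$.
\end{proof}

For the rest of this section $M\simeq\CP^n$, so that $k=2r$.

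\subsection{The dimension of the leaves}

\begin{lem}\label{lem:leaf}
There is a compact leaf $L$ with $\chi(L)=r+1$.
\end{lem}

\begin{proof}
Pull back the Hopf bundle along a smooth homotopy equivalence $M\to\CP^n$. This gives a circle bundle $\Sigma\to M$ whose total space is a homotopy sphere. For a connection metric on $\Sigma$, the preimages of the leaves form a Riemannian foliation of dimension $2r+1$. By Theorem \ref{thm:ghys}, the preimage of some leaf $L$ is a compact rational homology sphere. The Gysin sequence gives $H^*(L;\Q)=\Q[x]/(x^{r+1})$.
\end{proof}

We recall two standard facts (cf.\ \cite[Sections 11 and 19]{MS74}). Take cohomology modulo a prime $\ell$, and let $\St$ be the Steenrod operation of degree $2(\ell-1)$, namely $P^1$ for odd $\ell$ and $Sq^2$ for $\ell=2$. Thus $\St x^i=i\,x^{i+\ell-1}$. An oriented vector bundle $E$ with Thom class $U$ has a characteristic class $\kappa(E)$, defined by $\St U=\kappa(E)U$.
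\begin{enumerate}
\item[(a)] Restricting to the zero section gives $\St e(E)=\kappa(E)e(E)$.
\item[(b)] (Wu's formula.) On a closed oriented manifold $L$, we have $\St y=\kappa(TL)\,y$ for every class $y$ of degree $\dim L-2(\ell-1)$.
\end{enumerate}

\begin{lem}\label{lem:two}
The leaves have dimension $k=2$.
\end{lem}

\begin{proof}
Suppose that $r\geq2$, and work modulo a prime $\ell$ dividing $r$. Write $e(\V)=ax^r$ and $\kappa(\V)=bx^{\ell-1}$. For the leaf $L$ of Lemma \ref{lem:leaf} we have $TL=\V|_L$, so
\[
a\,\langle x^r,[L]\rangle=\chi(L)=r+1=1.
\]
Hence $a\neq0$ and $x^r|_L\neq0$. By (a),
\[
ab\,x^{r+\ell-1}=\St(ax^r)=ar\,x^{r+\ell-1}=0.
\]
Since $r+\ell-1<2r<n$, this gives $b=0$, and therefore $\kappa(TL)=0$. Now (b) yields the contradiction
\[
0=\St\big(x^{r-\ell+1}|_L\big)=(r-\ell+1)\,x^r|_L=x^r|_L.\qedhere
\]
\end{proof}

\subsection{The twistor bundle}

The leaf $L$ is now a closed oriented surface with $\chi(L)=2$, hence a sphere. All leaves of a Riemannian foliation on a closed connected manifold have the same universal cover (Reinhart; see \cite[Chapter 3]{Mol88}). Our leaves are oriented, so they are all spheres. Being compact and without holonomy, they are the fibers of a Riemannian submersion $\pi:M\to B$ onto a closed manifold, by Reeb stability (see \cite[Theorem 2.2]{Esc82}). The base is simply connected because $M$ is. From $n+1=\chi(M)=2\chi(B)$ we get $n=2m+1$ and $\dim B=4m$, with $m\geq1$.

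By Smale's theorem $\operatorname{Diff}^+(\Sph^2)\simeq SO(3)$ \cite{Sma59}, $M$ is the sphere bundle of an oriented vector bundle $E\to B$ of rank $3$. Then $\pi^*E\cong\V\oplus\R$, so
\[
w_2(\V)^n=\pi^*\big(w_2(E)^n\big)=0,
\]
because $2n>\dim B$. As $x^n\neq0$ modulo $2$, it follows that $w_2(\V)=0$. Thus the integral Euler class is $e(\V)=ax$ with $a$ even, and $a\langle x,[L]\rangle=2$ gives
\begin{equation}\label{eq:degree}
\langle x,[L]\rangle=\pm1.
\end{equation}
Therefore $\pi_2(L)\to\pi_2(M)$ is onto, $B$ is $2$-connected, and $E$ is spin. In other words, $M=Q/U(1)$ for a principal $Sp(1)$-bundle $Q\to B$.

Since $\dim B=4m$, the bundle $Q$ is induced from $\Sph^{4m+3}\to\HP^m$ by a smooth map $\varphi:B\to\HP^m$. Dividing by $U(1)$, we see that $\pi$ is the pullback of $T$ under $\varphi$. The resulting map $f:M\to\CP^{2m+1}$ takes $L$ diffeomorphically onto a projective line. By \eqref{eq:degree} it is an isomorphism on $H^2$, hence on the whole integral cohomology ring. So $f$ is a homotopy equivalence by Whitehead's theorem. The five lemma, applied to the homotopy sequences of $\pi$ and $T$, shows that $\varphi$ is one too. This proves part (1) for $M\simeq\CP^n$.

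\section{$\CP^{2m+1}$ with the Fubini--Study metric}\label{sec:FS}

Let $M=\CP^{2m+1}$, scaled to have diameter $\frac{\pi}{2}$. We know that the leaves are spheres satisfying \eqref{eq:degree}, and that they are the fibers of a Riemannian submersion onto $B$. For $q\in M$, let $q^\perp$ be the projective hyperplane of points orthogonal to $q$.

\begin{lem}\label{lem:count}
A hyperplane transverse to a leaf $L$ meets $L$ in at most two points.
\end{lem}

\begin{proof}
The geodesics of length $\frac\pi2$ ending at $q$ are exactly those which start perpendicularly from $q^\perp$. Two submanifolds fail to be transverse exactly when they have a common unit normal. So $q^\perp$ fails to be transverse to $L$ if and only if a horizontal geodesic of length $\frac\pi2$ joins $L$ to $q$. By horizontal lifting, this happens if and only if a geodesic of length $\frac\pi2$ in $B$ joins the images of $L$ and $q$. The last condition depends only on $L$ and the leaf through $q$, and it is symmetric in these two leaves.

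Now let $q_0^\perp$ be transverse to $L$, and let $L'$ be the leaf through $q_0$. By the above, $q^\perp$ is transverse to $L$ for all $q\in L'$, and $p^\perp$ is transverse to $L'$ for all $p\in L$. Therefore
\[
I=\{(p,q)\in L\times L' : p\perp q\}
\]
is a closed surface, and its projections to $L$ and $L'$ are local diffeomorphisms, hence coverings. Both leaves are simply connected, so $I$ is a disjoint union of graphs of diffeomorphisms $f_1,\dots,f_N:L'\to L$, where $N=\#(L\cap q_0^\perp)$. For $i\neq j$ the map $f_i^{-1}f_j$ of $L'\cong\Sph^2$ has no fixed point, so it has degree $-1$. Thus the degrees of the $f_i$ are distinct elements of $\{\pm1\}$, and $N\leq2$.
\end{proof}

\begin{lem}\label{lem:lines}
Every leaf $L$ is a projective line.
\end{lem}

\begin{proof}
By \eqref{eq:degree}, we can orient $L$ so that its intersection number with a hyperplane is $1$. Suppose that some $T_pL$ is not a complex subspace. An oriented basis $v,w$ of $T_pL$ is then linearly independent over $\C$, so there is a complex linear form $\lambda$ on $T_pM$ with $\lambda(v)=1$ and $\lambda(w)=-i$. The hyperplane through $p$ tangent to $\ker\lambda$ meets $L$ transversally at $p$, with sign $-1$. A negative intersection point persists for nearby hyperplanes, and by Sard's theorem one of these is transverse to $L$ everywhere. Its signs add up to $1$, so it meets $L$ at least three times. This contradicts Lemma \ref{lem:count}.

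So $L$ is a connected complex curve of degree one. By B\'ezout's theorem, every hyperplane through two given points of $L$ contains $L$. Hence $L$ is the line through these points.
\end{proof}

Let $\sigma:M\to M$ be the involution that sends $p$ to the unique point of its leaf $L_p$ orthogonal to $p$. Put $c(p,q)=\cos^2\operatorname{dist}(p,q)=|\langle u,v\rangle|^2$, where $u,v$ are unit vectors representing $p,q$. Since $q$ and $\sigma q$ give an orthonormal basis of the plane underlying $L_q$, and since the leaves are equidistant,
\begin{align*}
c(p,q)+c(p,\sigma q)&=\cos^2\operatorname{dist}(p,L_q)\\
&=\cos^2\operatorname{dist}(\sigma q,L_p)=c(p,\sigma q)+c(\sigma p,\sigma q).
\end{align*}
Thus $\sigma$ is an isometry. Like every isometry of complex projective space, it is induced by a unitary or antiunitary map $J$ of $\C^{2m+2}$ (Wigner's theorem). By construction $\langle Jv,v\rangle=0$ for all $v$, so $J$ has no eigenvector and must be antiunitary. Polarizing gives $\langle Ju,v\rangle=-\langle Jv,u\rangle$, and hence
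\[
\langle J^2u,v\rangle=-\langle Jv,Ju\rangle=-\langle u,v\rangle .
\]
So $J^2=-1$, and $\C^{2m+2}$ has an orthonormal basis of the form $v_0,Jv_0,\dots,v_m,Jv_m$. This basis gives a unitary identification with $\mathbb{H}^{m+1}$ under which $J$ is left multiplication by $j$. It carries the leaves $\mathbb{P}(\C v\oplus\C Jv)$ to the fibers of $T$, and therefore induces an isometry $B\to\HP^m$. This proves part (2).

\section{$M$ homotopy equivalent to $\HP^n$}\label{sec:HP}

Let $Z\to M$ be the pullback of the twistor bundle under a smooth homotopy equivalence $M\to\HP^n$. Then $Z\simeq\CP^{2n+1}$ by the five lemma. Choose a metric on $Z$ for which the projection is a Riemannian submersion. The preimages of the leaves form a Riemannian foliation of dimension $k+2$, with $2<k+2<\dim Z$. This contradicts Lemma \ref{lem:two}.

\section{$M$ homotopy equivalent to $\OP^2$}\label{sec:OP}

Here $n=2$, so Lemma \ref{lem:euler} would give an integer $r$ with $0<2r<2$. There is none, and the proof of Theorem \ref{thm:main} is complete. \qed

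\section{Compact leaves via Molino's theorem}\label{sec:molino}

This section is not needed above. It proves Lemma \ref{lem:leaf} without Theorem \ref{thm:ghys}. The method follows \cite{Ghy84} in its use of Molino's theory and \cite{Hae84} in its use of the Borel construction. Compactness of the leaves is also a special case of \cite[Theorem F]{CT19}.

Let $M\simeq\CP^n$ and $s=n-r\geq2$. We use real coefficients, and write $e$ for $e(\V)$ and its pullbacks. Let $P\to M$ be the bundle of oriented orthonormal frames of $\Hor$, with group $K=SO(2s)$. The foliation lifts to a $K$-invariant foliation $\hat\F$ of $P$. Its local quotients are the frame bundles of those of $\F$, and its leaves are the holonomy covers of the leaves of $\F$. Molino's theorem \cite[Chapters 4 and 5]{Mol88} states the following.
\begin{quote}
The leaf closures of $\hat\F$ are the fibers of a $K$-equivariant fiber bundle $P\to W$. For each fiber $N$ there are a connected, simply connected Lie group $G$, a homomorphism $h:\pi_1(N)\to G$ with dense image, and an $h$-equivariant submersion $\tilde N\to G$ which defines the lift of $\hat\F|_N$ to the universal cover.
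\end{quote}
Since $\pi_1(P)$ is finite, the image of $\pi_2(W)$ is an abelian subgroup of finite index in $\pi_1(N)$. Its image in $G$ is still dense, so $G=\R^t$, where $t=\dim N-k$. Thus $\hat\F|_N$ is defined by closed, pointwise independent $1$-forms $\eta_1,\dots,\eta_t$ whose group of periods is dense in $\R^t$.

The Borel construction gives a bundle
\[
\rho:P\times_KEK\longrightarrow X=W\times_KEK
\]
with fiber $N$. Its total space is homotopy equivalent to $M$, so $X$ is simply connected. Moreover $e(\Hor)=\rho^*u$, where $u\in H^{2s}(X)$ is pulled back from $BK$.

\subsection{For some fiber, $e\,\eta_1\cdots\eta_t\neq0$ in $H^*(N)$}\label{ss:nonzero}
Let $\beta$ be the form on $P$ obtained by multiplying the Euler form of $\Hor$ with the normalized volume form along the $K$-orbits, both defined by the connection of Lemma \ref{lem:euler}. Then $\int_Pe\wedge\beta=\pm\chi(M)\neq0$. The form $\beta$ comes from top-degree forms on the local quotients of $\hat\F$. Along a fiber $N$ we therefore have $\beta=\mu\,\eta_1\wedge\dots\wedge\eta_t\wedge\mathrm{vol}_W$, where $\mathrm{vol}_W$ is a local volume form of $W$ and the function $\mu$ is constant on leaves, hence on $N$. The claim follows from Fubini's theorem. Fix such a fiber.

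\subsection{The leaves are compact}
Suppose that $t>0$. A dense subgroup of $\R^t$ spans $\R^t$ and has rank greater than $t$. So there is a class $\eta_0$ such that $\eta_0,\dots,\eta_t$ are linearly independent in $H^1(N)$. In the Serre spectral sequence of $\rho$ we have $d_2e=0$, and $d_2:H^1(N)\to H^2(X)$ is injective because $H^1(M)=0$. The product $e\,\eta_0\cdots\eta_t$ has degree greater than $\dim N$, so
\[
0=d_2(e\,\eta_0\cdots\eta_t)=\sum_{i=0}^t(-1)^i\,d_2\eta_i\otimes e\,\eta_0\cdots\widehat{\eta_i}\cdots\eta_t .
\]
The classes $d_2\eta_i$ are linearly independent, so $e\,\eta_1\cdots\eta_t=0$, contradicting \ref{ss:nonzero}. Hence $t=0$. The fibers of $P\to W$ are thus the leaves of $\hat\F$, and \ref{ss:nonzero} says that $\chi(N)\neq0$.

\subsection{The Euler characteristic}
Integration over the fiber of $\rho$ sends $\rho^*y\cdot e$ to $\chi(N)y$. So the map $y\mapsto\rho^*y\cdot e$ is injective on $H^*(X)$. Let $y\in H^i(X)$ with $0<i\leq k+1$. The class $\rho^*(yu)\cdot e$ has degree greater than $\dim M$, so $yu=0$, and therefore $\rho^*y\cdot x^s=0$. Multiplication by $x^s$ is injective on $H^i(M)$, so $\rho^*y=0$, and hence $y=0$.

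We have shown that $H^i(X)=0$ for $0<i\leq k+1$. The spectral sequence now gives $H^i(N)\cong H^i(M)$ for $i\leq k=2r$, so $\chi(N)=r+1$. A generic leaf of $\F$ has trivial holonomy and is therefore diffeomorphic to $N$. This proves Lemma \ref{lem:leaf}. \qed

\begin{thebibliography}{RSW26}

\bibitem[Bro63]{Bro63} W. Browder, \emph{Higher torsion in $H$-spaces}, Trans. Amer. Math. Soc. \textbf{108} (1963), 353--375.

\bibitem[CT19]{CT19} F. C. Caramello Jr. and D. T\"oben, \emph{Positively curved Killing foliations via deformations}, Trans. Amer. Math. Soc. \textbf{372} (2019); arXiv:1802.08922.

\bibitem[Esc78]{Esc78} R. H. Escobales Jr., \emph{Riemannian submersions from complex projective space}, J. Differential Geom. \textbf{13} (1978), 93--107.

\bibitem[Esc82]{Esc82} R. H. Escobales Jr., \emph{Sufficient conditions for a bundle-like foliation to admit a Riemannian submersion onto its leaf space}, Proc. Amer. Math. Soc. \textbf{84} (1982), 280--284.

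\bibitem[Esc85]{Esc85} R. H. Escobales Jr., \emph{Riemannian foliations of the rank one symmetric spaces}, Proc. Amer. Math. Soc. \textbf{95} (1985), 495--498.

\bibitem[Ghy84]{Ghy84} \'E. Ghys, \emph{Feuilletages riemanniens sur les vari\'et\'es simplement connexes}, Ann. Inst. Fourier \textbf{34} (1984), no. 4, 203--223.

\bibitem[GG88]{GG88} D. Gromoll and K. Grove, \emph{The low-dimensional metric foliations of Euclidean spheres}, J. Differential Geom. \textbf{28} (1988), 143--156.

\bibitem[Hae84]{Hae84} A. Haefliger, \emph{Groupo\"{\i}des d'holonomie et classifiants}, Ast\'erisque \textbf{116} (1984), 70--97.

\bibitem[Ima06]{Ima06} M. Imaoka, \emph{Extendibility of negative vector bundles over the complex projective space}, Hiroshima Math. J. \textbf{36} (2006), 49--60.

\bibitem[LW16]{LW16} A. Lytchak and B. Wilking, \emph{Riemannian foliations of spheres}, Geom. Topol. \textbf{20} (2016), 1257--1274.

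\bibitem[MS74]{MS74} J. W. Milnor and J. D. Stasheff, \emph{Characteristic Classes}, Princeton University Press, 1974.

\bibitem[Mol88]{Mol88} P. Molino, \emph{Riemannian Foliations}, Progress in Mathematics 73, Birkh\"auser, 1988.

\bibitem[Pas71]{Pas71} J. S. Pasternack, \emph{Foliations and compact Lie group actions}, Comment. Math. Helv. \textbf{46} (1971), 467--477.

\bibitem[RSW26]{RSW26} M. Radeschi, L. Scoffone and M. Wiemeler, \emph{Riemannian foliations on homotopy CROSSes}, arXiv:2602.16491 (2026).

\bibitem[Sch81]{Sch81} R. Schultz, \emph{Compact fiberings of homogeneous spaces. I}, Compositio Math. \textbf{43} (1981), 181--215.

\bibitem[Sma59]{Sma59} S. Smale, \emph{Diffeomorphisms of the $2$-sphere}, Proc. Amer. Math. Soc. \textbf{10} (1959), 621--626.

\bibitem[Ucc83]{Ucc83} J. Ucci, \emph{On the nonexistence of Riemannian submersions from $\mathbf{C}\mathrm{P}(7)$ and $\mathrm{QP}(3)$}, Proc. Amer. Math. Soc. \textbf{88} (1983), 698--700.

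\bibitem[Wil01]{Wil01} B. Wilking, \emph{Index parity of closed geodesics and rigidity of Hopf fibrations}, Invent. Math. \textbf{144} (2001), 281--295.

\end{thebibliography}

\end{document}
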